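\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}

\title{Dimers, circle patterns and an angle count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the correspondence of Kenyon, Lam, Ramassamy and Russkikh between bipartite dimer models and circle patterns with embedded dual. One count of unsigned angles treats both finite planar graphs with outer face of degree four and graphs on the torus. The Kasteleyn condition bounds the total angle from below, the fact that polygons close up bounds it from above, and by Euler's formula the two bounds agree. Convexity and the angle condition are the cases of equality.
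\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{dimer model} is a probability measure on the perfect matchings of a graph with positive edge weights. On a planar bipartite graph it depends only on the \emph{face weights}, the alternating products of the edge weights around the faces. A \emph{circle pattern} places the vertices of the graph in $\C$ so that those of each face are concyclic. The centers of the circles then give a drawing of the dual graph.

Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR} showed that dimer weights can be realized as the edge lengths of such a drawing, and that the drawing is a convex embedding. They did so for planar graphs with outer face of degree four \cite[Theorem 2]{KLRR} and for graphs on the torus \cite[Theorems 10 and 15]{KLRR}. The drawing comes from linear algebra, and the difficulty is to show that it is embedded. In the planar case their proof is an induction on local moves, resting on Postnikov's classification of plabic graphs \cite{Pos}. On the torus it goes through the T-graphs of \cite{KS} and a maximum principle.

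Other approaches have appeared since. Chelkak, Laslier and Russkikh \cite[Theorem 4.1]{CLR} use a maximum principle for finite graphs with a tangential boundary polygon. Basok, Laslier and Russkikh \cite{BLR} relate these embeddings, also called t-embeddings, to stationary measures on T-graphs. The work closest to ours is Galashin's \cite{Gal1,Gal2}, which treats graphs in a disk with boundary of any length. He first derives the convexity and orientation of the faces from the positivity of dimer partition functions. He then bounds the angle sums from below and shows that the bounds are attained \cite[Section 5.2]{Gal1}.

Our observation is that convexity need not be proved beforehand. The unsigned angles of \emph{any} closed $d$-gon add up to at most $(d-2)\pi$, with equality only if it is convex; this is Fenchel's inequality \cite{Fen}. The Kasteleyn signs force the unsigned white angles at each dual vertex to add up to at least $\pi$. On the torus, if no edge has length zero, we get
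\[
\pi\cdot\#\{\text{faces}\}\ \le\ \sum\text{white angles}\ \le\ \pi\sum_{w\text{ white}}(\deg w-2)\ =\ \pi\cdot\#\{\text{faces}\},
\]
and convexity and the angle condition follow together. The same count works in the plane. It needs no local moves, T-graphs, maximum principle or total positivity. The strategy of making local inequalities tight by Euler's formula is that of the proof of Tutte's theorem by Gortler, Gotsman and Thurston \cite{GGT}.

The theorems of \cite{KLRR} need a proviso: dual faces can collapse to segments. This is noted there for vertices of degree two, but it also happens for some cubic graphs. We prove that the faces form a convex tiling for every graph considered in \cite{KLRR}, and that the drawing is an embedding for exactly those graphs which admit such an embedding at all. The criterion is a Hall-type condition, used for the disk in \cite{Gal1}; collapsed embeddings are studied in \cite{Gal2}. From dimer theory we quote only Kasteleyn's theorem and, on the torus, the Harnack property of the spectral curve. The latter serves to describe the points of that curve and is not used in the angle count.

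\subsection*{Organization of the paper}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:plane} contains the planar theorem and the angle count, which is carried out for both surfaces at once. Section~\ref{sec:torus} deduces the results on the torus.

\section{Background on Kasteleyn matrices and Coulomb gauges}\label{sec:back}

Let $\G$ be a finite connected bipartite graph, possibly with multiple edges, with edge weights $\nu>0$. As in \cite{KLRR}, it is \emph{nondegenerate}: every edge lies in a perfect matching. Write $N(S)$ for the set of neighbors of $S$. Then
\begin{equation}\label{hall}
|N(S)|\ge |S|+1\quad\text{for every nonempty proper subset $S$ of a color class.}
\end{equation}
Indeed, if $|N(S)|=|S|$, no perfect matching uses an edge leaving $S\cup N(S)$.

A graph on a closed surface is \emph{cellular} if its faces are open disks. Such a graph is connected, and so is its lift to the universal cover. We work in two settings.

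\emph{The planar case.} The outer face of $\G$ is bounded by a counterclockwise cycle $w_1b_1w_2b_2$, with edges $e_{ij}=w_ib_j$. The other vertices are \emph{inner}. The dual $\G^*$ has a vertex in each bounded face and an outer vertex $f_{ij}$ beyond each $e_{ij}$, and the four outer vertices are joined in a cycle. Its bounded faces correspond to the vertices of $\G$. We set $\tilde\G=\G$.

\emph{The torus case.} Here $\G$ is cellular on the torus, $\tilde\G$ is its lift to the plane, with periods $p_1,p_2$, and $\G^*$ is the dual of $\tilde\G$. All vertices are inner.

The condition which will rule out collapsed faces is that, in $\tilde\G$,
\begin{equation}\label{star}\tag{$*$}
|N(S)|\ge|S|+2\quad\text{for every finite set $S\neq\emptyset$ of inner vertices of one color.}
\end{equation}

Fix $K_e=\pm\nu(e)$ so that the signs around a face of degree $2k$ multiply to $(-1)^{k+1}$. Since $\G$ has an even number of vertices, this can be arranged at every face, the outer one included. The \emph{Kasteleyn matrix} has entries $K_{wb}=\sum_{e=wb}K_e$. In the planar case, Kasteleyn's theorem says that $K$ is invertible and that $K_eK^{-1}_{bw}$ is the probability that the edge $e=wb$ belongs to the random matching (see \cite{Ken}). In particular $K_eK^{-1}_{bw}>0$.

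A \emph{Coulomb gauge} is a pair of complex functions, $F$ on the black and $G$ on the white vertices of $\tilde\G$, with $KF=0$ and $GK=0$ at inner vertices. We do not assume that they are nowhere zero. They define maps $\phi,\hat\phi$ on the vertices of $\G^*$, up to additive constants, by
\[
\phi(f)-\phi(f')=G(w)K_eF(b),\qquad \hat\phi(f)-\hat\phi(f')=\overline{G(w)}K_eF(b),
\]
where $f$ is on the left and $f'$ on the right of the edge $e$, directed from $w$ to $b$.

Let $\Pi_w$ be the closed polygon whose sides are the numbers $K_eF(b)$, in counterclockwise order around $w$. For $w=w_i$ we start at the outer face and close the polygon with one \emph{extra side}. Define $\Pi_b$ in the same way from the numbers $G(w)K_e$. Up to translation, the faces $w$ and $b$ of $\G^*$ are mapped to
\begin{equation}\label{faces}
G(w)\Pi_w,\ \ -F(b)\Pi_b\ \ \text{by }\phi,\qquad\quad \overline{G(w)}\Pi_w,\ \ -F(b)\overline{\Pi_b}\ \ \text{by }\hat\phi.
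\end{equation}
A closed polygon is \emph{flat} if it is a point or runs once along a segment and back. It is \emph{convex} if it is flat or runs once around a convex region with nonempty interior. Straight angles are allowed, and sides of length zero are ignored.

\section{Planar bipartite graphs and circle patterns}\label{sec:plane}

\subsection{Circles and their centers}\label{sec:circles}

We recall the dictionary of \cite{KLRR}, which is valid in both settings. By \eqref{faces}, on each face $v$ of $\G^*$ we have $\hat\phi=O_v\circ\phi$ for an isometry $O_v$ of $\C$. Choose $z_0\in\C$ and put $c(v)=O_v^{-1}(z_0)$. If $v$ lies on the face $f$ of $\tilde\G$, then
\[
|c(v)-\phi(f)|=|z_0-\hat\phi(f)|.
\]
So $c$ is a circle pattern with centers $\phi$, and its radii are bounded exactly when $\hat\phi$ is.

A \emph{circle center embedding} is an orientation-preserving embedding of $\G^*$ with non-flat convex faces, such that at each non-outer vertex the white angles add up to $\pi$, and hence so do the black ones. Every such embedding comes from a Coulomb gauge with $|F|=|G|=1$, if we take its edge lengths as $\nu$. To see this, let $\omega_e\in\C$ be the vector dual to $e$. The angle condition says that the unit numbers $\omega_e/K_e$ have alternating product $1$ around each bounded face, so they factor as $G(w)F(b)$. The equations $KF=0$ and $GK=0$ say that the faces close up.

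\subsection{Embedding in a quadrilateral}

\begin{theorem}\label{thm:plane}
In the planar case, let $Q$ be a convex quadrilateral with corners $q_{11},q_{21},q_{22},q_{12}$ in counterclockwise order. Up to the rescaling $(F,G)\mapsto(sF,G/s)$, there are one or two Coulomb gauges with $\phi(f_{ij})=q_{ij}$. For each of them:
\begin{enumerate}
\item[(a)] $\phi$ maps the faces of $\G^*$ to convex polygons, and the non-flat ones are positively oriented and tile $Q$;
\item[(b)] the outer face of the circle pattern $c$ is also cyclic;
\item[(c)] if \eqref{star} holds, $\phi$ is a circle center embedding onto $Q$, and its edge lengths have the same face weights as $\nu$.
\end{enumerate}
\end{theorem}

If \eqref{star} fails, there is no circle center embedding for any weights (Proposition~\ref{prop:nec}). The theorem rests on the following lemma, whose proof is postponed to Section~\ref{sec:count}. It involves only one color, and applies to $G$ with the colors exchanged. Let $H_F\subset\G$ be the union of the closed edges $wb$ with $F(b)\ne0$.

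\begin{lemma}\label{lem:main}
Let $KF=0$ at the inner white vertices. In the planar case, assume that $F(b_1),F(b_2)$ span $\C$ over $\R$. In the torus case, assume that the values of $F$ span $\C$ over $\R$ and that $F(b+p_j)=\lambda_jF(b)$ for some $\lambda_1,\lambda_2\in\C^*$. Then every $\Pi_w$ is convex, and the non-flat ones have the same orientation. Moreover:
\begin{enumerate}
\item[(i)] In the planar case $\Pi_{w_1},\Pi_{w_2}$ are not flat, and the four angles at the ends of their extra sides add up to $\pi$.
\item[(ii)] $H_F$ is cellular, and there is a cellular graph $\Lambda_F$ which meets $\G$ only at white vertices with non-flat polygons.
\item[(iii)] If \eqref{star} holds, then $F$ has no zero, no $\Pi_w$ is flat, and the white angles at each non-outer dual vertex add up to $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The four entries of the matrix $(K^{-1}_{b_jw_i})$ have the signs of the $K_{e_{ij}}$, so their product is negative. This matrix therefore has an inverse $L$, and $L_{11}L_{22}=-\kappa L_{12}L_{21}$ with $\kappa>0$. In a Coulomb gauge, $F$ is a combination of the columns $w_1,w_2$ of $K^{-1}$, and $G$ is a combination of the rows $b_1,b_2$. Hence the gauge is freely determined by the values $F(b_j)$ and $G(w_i)$, and
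\[
(KF)(w_i)=\sum_jL_{ij}F(b_j),\qquad (GK)(b_j)=\sum_iG(w_i)L_{ij}.
\]
Prescribing the sides of $Q$ thus prescribes the row and column sums of the matrix $(G(w_i)L_{ij}F(b_j))$. It amounts to asking that, for some $u\in\C$,
\begin{equation}\label{u}
G(w_i)L_{ij}F(b_j)=(-1)^{i+j}(u-q_{ij})\qquad(i,j=1,2).
\end{equation}
This can be solved exactly when
\[
(u-q_{11})(u-q_{22})=-\kappa\,(u-q_{12})(u-q_{21}),
\]
which is the equation found in \cite{KLRR} for the $4$-cycle. It has one or two roots, none of them a corner of $Q$. Each root gives nonzero values $F(b_j),G(w_i)$, unique up to rescaling.

If $F(b_1)/F(b_2)$ were real, then $\frac{u-q_{11}}{u-q_{12}}$ and $\frac{u-q_{22}}{u-q_{21}}$ would be real with negative product. So $u$ would lie on one side of $Q$ and on the line through the opposite side, which is impossible. The same goes for $G(w_1)/G(w_2)$. Hence Lemma~\ref{lem:main} applies to both $F$ and $G$.

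(a) At each corner of $Q$, a white angle $\alpha$ and a black angle $\alpha'$, both in $(0,\pi)$, meet along an edge. By (i) these eight angles add up to $2\pi$. If the two colors had opposite orientations, each angle of $Q$ would be $|\alpha-\alpha'|$, and their sum would be less than $2\pi$. So all non-flat faces have the same orientation. Their winding numbers about a generic point add up to that of $\partial Q$. Hence they are positively oriented and tile $Q$.

(b) By \eqref{u}, the line carrying the edge dual to $e_{ij}$ passes through $u$. The isometries $O_{w_i}$ and $O_{b_j}$ agree on this line. So the four boundary isometries send $u$ to the same point $u'$, and the four points $c(w_i),c(b_j)$ are at distance $|z_0-u'|$ from $u$.

(c) By (iii) no face is flat, so $\phi$ extends to each face as a homeomorphism onto its polygon. Adjacent polygons lie on opposite sides of their common edge, and the angles at each non-outer vertex add up to $2\pi$. We obtain a local homeomorphism from a closed disk onto $Q$. It is a covering, hence a homeomorphism. The edge lengths are $|G(w)|\,\nu(e)\,|F(b)|$, and the nonzero factors $|F|,|G|$ cancel in the face weights.
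\end{proof}

\subsection{Counting angles}\label{sec:count}

We include a proof of Fenchel's inequality for plane polygons.

\begin{lemma}\label{lem:fenchel}
Let $z_1,\dots,z_d\in\C^*$ have sum zero, and let $\tau_i\in[0,\pi]$ be the angle between $z_i$ and $z_{i+1}$, with indices modulo $d$. Then $\sum\tau_i\ge2\pi$, and equality implies that the polygon with sides $z_1,\dots,z_d$ is convex.
\end{lemma}

\begin{proof}
If the directions of the $z_i$ lie in a closed half-circle, they lie at its two ends. Then $\sum\tau_i/\pi$ is the number of reversals, which is even and positive. Otherwise, join successive directions by shortest arcs, forming a loop of length $\sum\tau_i$. If this loop is contractible, its lift to $\R$ covers an interval longer than $\pi$ in both directions, so its length exceeds $2\pi$. If not, its length is at least $2\pi$, with equality only if the directions turn monotonically once around the circle.
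\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We work on the sphere or the torus, of Euler characteristic $\chi$. For a face $U$ of any graph drawn on this surface, let $\delta(U)$ be the number of black minus the number of white vertices of $\G$ in $U$. Suppose that $U$ contains a black vertex, omits a white vertex, and contains all neighbors of its white vertices. Then \eqref{hall} gives
\begin{equation}\label{region}
\chi(U)\le1\le\delta(U),\qquad\text{and $\chi(U)=1$ only if $U$ is a disk.}
\end{equation}

\emph{Step 1: convexity.} Let $H=H_F$ have $B$ black vertices, $W$ white vertices and $E$ edges. Call a face of $H$ \emph{old} if it is a face of $\G$, and \emph{new} otherwise. New faces occur only around zeros of $F$, and \eqref{region} applies to them.

A \emph{corner} is a pair of edges $e=wb$, $e'=wb'$ of $H$ that are consecutive counterclockwise around a white vertex $w$. There are $E$ corners. To each we attach
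\[
\rho=-\frac{K_{e'}F(b')}{K_eF(b)},\qquad \theta=|\arg\rho|\in[0,\pi].
\]
On the torus these do not depend on the lift of the corner. Except in the outer face, $\theta$ is an unsigned angle of $\Pi_w$.

In the product of the $\rho$ around an old face the values of $F$ cancel, and the Kasteleyn condition makes the product negative. Therefore
\begin{equation}\label{lower}
\sum\theta\ge\pi\quad\text{in each old face.}
\end{equation}
At each inner white vertex of $H$ we have $\sum(\pi-\theta)\ge2\pi$, by Lemma~\ref{lem:fenchel}. In the planar case the outer face is old, and its two corners have angles $\theta_1,\theta_2\in(0,\pi)$ with $\theta_1+\theta_2=\pi$. By the triangle inequality for angles, the other corners at $w_i$ satisfy
\begin{equation}\label{bdry}
\sum(\pi-\theta)\ge\pi-\theta_i.
\end{equation}
So all the corners at $w_1$ and $w_2$ together contribute at least $2\pi$. In both settings, then, the sum of $\pi-\theta$ over all corners is at least $(2W-\chi)\pi$, and
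\begin{equation}\label{count}
\#\{\text{old faces}\}\ \le\ \frac1\pi\sum\theta\ \le\ E-2W+\chi\ =\ \sum_D\bigl(\chi(D)-\delta(D)\bigr).
\end{equation}
Here $D$ runs over the faces of $H$. We used Euler's formula $B+W-E+\sum\chi(D)=\chi$, and the relation $B-W+\sum\delta(D)=0$, which holds because $\G$ has a perfect matching.

An old face contributes $1$ to the last sum in \eqref{count}, and a new face at most $0$. So every inequality we used is an equality. This has three consequences.
\begin{itemize}
\item Each old face has angle sum $\pi$. Each new face is a disk with $\delta=1$, and all its angles are $0$. In particular $H$ is cellular.
\item For inner $w$ the polygon $\Pi_w$ is convex. (It is a point if $w\notin H$.)
\item By equality in \eqref{bdry}, the sides of $\Pi_{w_i}$ other than the extra one turn monotonically through a total angle $\pi-\theta_i\in(0,\pi)$. So $\Pi_{w_i}$ is convex and not flat, and its two angles on the extra side add up to $\pi-\theta_i$. This proves (i).
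\end{itemize}

\emph{Step 2: orientation.} Place a hub in each face of $H$, and for each corner of that face draw an arc from its white vertex to the hub. The arcs cut the surface into disks, one for each black vertex of $H$. Let $\Lambda=\Lambda_F$ be the union of the closed arcs with $0<\theta<\pi$. It is nonempty: otherwise every $\rho$ would be real, and since $H$ is cellular the values of $F$ would lie on one real line. It avoids the new faces, so it meets $\G$ only at white vertices, namely those with non-flat polygons.

Let $U$ be a face of $\Lambda$. Say that it contains $n_\bullet$ black and $n_\circ$ white vertices of $H$, the hubs of $m$ old faces, and $m'$ new faces. The arcs in $U$ have $\theta=0$ or $\theta=\pi$. The arcs with $\theta=0$ come in pairs, one pair at each white vertex of $H$ off $\Lambda$, since they are the tips of the flat polygons. There is one arc with $\theta=\pi$ at each old hub off $\Lambda$ and none elsewhere, since old faces have angle sum $\pi$. So $U$ contains $2n_\circ+m$ arcs, and counting its cells gives
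\[
\chi(U)=(n_\circ+m+m')-(2n_\circ+m)+n_\bullet=n_\bullet-n_\circ+m'=\delta(U).
\]
As \eqref{region} applies to $U$, it is a disk with $\delta(U)=1$. This proves (ii), and shows that $\Lambda$ is connected.

Give each arc of $\Lambda$ the sign of $\Im\rho$, reversed for the two arcs in the outer face. The signs agree at each hub, by equality in \eqref{lower}. They agree at each white vertex $w$, where they record the orientation of the convex polygon $\Pi_w$. Hence all non-flat polygons have the same orientation.

Finally assume \eqref{star}. Each disk $U$ lifts to $\tilde\G$, has only inner white vertices, and has $\delta(U)=1$. So it contains no white vertex at all. Thus no polygon is flat and no angle is $0$. It follows that there is no new face, so $F$ has no zero. This proves (iii).
\end{proof}

\subsection{Collapsed faces}

The next statement is not needed for the theorems. It shows that assuming \eqref{star} loses nothing.

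\begin{proposition}\label{prop:nec}
If $\G^*$ has a circle center embedding, periodic in the torus case, then \eqref{star} holds.
\end{proposition}

\begin{proof}
Take the gauge of Section~\ref{sec:circles}, and let $S$ be, say, white. As no face is flat, $\Re F$ and $\Im F$ are independent on $N(S)$. Both are annihilated by the rows of $K$ indexed by $S$, so it suffices to show that these rows are independent. In the planar case $K$ is invertible. In the torus case, a finitely supported $g$ with $gK=0$ has a Fourier transform annihilated by the matrix $K(\lambda)$ of Section~\ref{sec:torus}. This matrix is invertible for generic $\lambda$, so $g=0$.
\end{proof}

For example, replace an inner black vertex of the cube graph by a second cube with one white vertex removed. The result is simple, planar, bipartite and cubic, hence nondegenerate. Its three new white vertices have only four neighbors, so some faces must collapse.

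\section{Biperiodic graphs and circle patterns}\label{sec:torus}

\subsection{Embedding of the dual}

For $\lambda\in(\C^*)^2$, let $K(\lambda)$ be the finite matrix by which $K$ acts on functions with $F(b+p_j)=\lambda_jF(b)$, and let $P(\lambda)=\det K(\lambda)$. The \emph{amoeba} is the image of the \emph{spectral curve} $\{P=0\}$ under $\lambda\mapsto(\log|\lambda_1|,\log|\lambda_2|)$. The spectral curve is a Harnack curve \cite{KOS,KO}. Like \cite{KLRR}, we use the following standard consequences (see \cite{MR}).
\begin{itemize}
\item Its singular points are \emph{real nodes}: isolated real points at which two conjugate branches cross.
\item A point of the curve lies over the interior of the amoeba if and only if it is non-real or a real node.
\item Two points of the curve with the same image in the amoeba are equal or conjugate.
\end{itemize}

At a non-real point $\lambda$ the curve is smooth, so $K(\lambda)$ has corank one. Its right and left kernels give a Coulomb gauge, unique up to scaling $F$ and $G$, with
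\[
F(b+p_j)=\lambda_jF(b),\qquad G(w+p_j)=\lambda_j^{-1}G(w).
\]
At a real node we follow \cite{KLRR} and take a limit of these gauges along a branch, as detailed in Section~\ref{sec:nodes}. In both cases $\phi(f+p_j)=\phi(f)+V_j$ for some $V_1,V_2\in\C$.

\begin{theorem}\label{thm:torus}
Let $\lambda$ be a point of the spectral curve over the interior of the amoeba. Then $V_1,V_2$ are independent over $\R$, and the circle pattern has bounded radii. The map $\phi$ sends the faces of $\G^*$ to convex polygons, and the non-flat ones have the same orientation and tile the plane. If \eqref{star} holds, then $\phi$ or $\bar\phi$ is a periodic circle center embedding with the face weights of $\nu$.
\end{theorem}

\begin{proof}
Put $\mu_j=\lambda_j/\bar\lambda_j$. There are constants $a_1,a_2$ such that
\begin{equation}\label{cocycle}
\hat\phi(f+p_j)=\mu_j\hat\phi(f)+a_j,\qquad(\mu_1-1)a_2=(\mu_2-1)a_1.
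\end{equation}
The second relation comes from computing $\hat\phi(f+p_1+p_2)$ in two ways. We need two facts.
\begin{enumerate}
\item[(A)] The values of $F$ span $\C$ over $\R$, and so do those of $G$.
\item[(B)] After adding a constant to $\hat\phi$, we have $a_1=a_2=0$.
\end{enumerate}
For non-real $\lambda$, (A) is clear, and (B) follows from \eqref{cocycle} because some $\mu_j\neq1$. For real nodes see Lemma~\ref{lem:node} below. By (A), Lemma~\ref{lem:main} applies to $F$ and $G$. By (B), $|\hat\phi|$ is periodic, so the radii are bounded.

Let $A_\circ$ and $A_\bullet$ be the total signed areas, under $\phi$, of the white and of the black faces in a fundamental domain. Two cellular graphs on the torus must meet, since neither lies in a disk. So $\Lambda_F$ meets $H_G$, necessarily at a white vertex $w$ with $\Pi_w$ non-flat and $G(w)\ne0$. Hence $A_\circ\ne0$.

By \eqref{faces}, the total signed area under $\hat\phi$ is $A_\circ-A_\bullet$. It is also the sum of $\frac12\Im\bigl(\overline{\hat\phi(f)}\hat\phi(f')\bigr)$ over the oriented sides $ff'$ of these faces. This expression is antisymmetric, and it is periodic by (B), so the sum vanishes. Thus $A_\bullet=A_\circ$, and the two colors have the same orientation.

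By Stokes' formula $\Im(\bar V_1V_2)=A_\circ+A_\bullet\ne0$. Extend $\phi$ periodically, mapping each face into its polygon. It descends to a map from the torus to $\C/(\Z V_1+\Z V_2)$ which is an isomorphism on fundamental groups, and so has degree $\pm1$. Since the polygons have the same orientation, they tile. Under \eqref{star} the map is a covering, as in Theorem~\ref{thm:plane}(c), and hence a homeomorphism. The face weights are preserved as they were there.
\end{proof}

\subsection{Real nodes}\label{sec:nodes}

Parametrize a branch through a real node by $\lambda(t)$, with $t$ in a small disk, so that $\lambda(0)$ is the node and $\lambda(t)$ is non-real for $t\ne0$. Take a column and a row of the adjugate of $K(\lambda(t))$ that are not identically zero, and divide each by the largest possible power of $t$. This gives gauges $(F_t,G_t)$, holomorphic in $t$, with $F_0,G_0\not\equiv0$. The gauge at the node is $(F_0,G_0)$.

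\begin{lemma}\label{lem:node}
The gauge $(F_0,G_0)$ satisfies \textup{(A)} and \textup{(B)}.
\end{lemma}

\begin{proof}
Shrink the disk so that $H=H_{F_t}$ is the same for all $t\ne0$. By Lemma~\ref{lem:main}, the total signed area of the $\Pi_w$ in a fundamental domain does not vanish for $t\neq0$. So their orientation is constant on the punctured disk. At each corner of $H$, the meromorphic function $\rho(t)$ therefore stays in the closed upper or lower half-plane. By the open mapping theorem, either $\rho$ is a nonzero real constant or $\rho(0)$ is finite and non-real. As $H$ is connected, the $F_t(b)$ with $b\in H$ all vanish to the same order at $t=0$, and this order is zero. Some $\rho$ is not a real constant, so (A) holds for $F_0$. The same argument applies to $G_0$.

Normalize $\hat\phi$ to vanish at a fixed vertex, so that $a_1,a_2$ are continuous in $t$. The holomorphic function $\lambda_1(t)$ is real at $0$, hence at some $t\ne0$ arbitrarily close to $0$. There $\mu_1=1\ne\mu_2$, so $a_1=0$ by \eqref{cocycle}. Hence $a_1(0)=0$, and likewise $a_2(0)=0$.
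\end{proof}

\subsection{The bijection}

The weights $\nu$ are \emph{liquid} if the origin is interior to the amoeba. Two weight functions on $\G$ are \emph{gauge equivalent} if their ratio has the form $g(w)g(b)$ with $g>0$. Over a real node there is a whole family of periodic embeddings, and asking for bounded radii selects one of them. This is \cite[Lemma 13]{KLRR}, due to Chelkak; we reprove the uniqueness below. Away from real nodes the radii are always bounded.

\begin{theorem}
Assume \eqref{star}. Every periodic circle center embedding of $\G^*$ has liquid edge lengths. Taking edge lengths is a bijection from the periodic circle center embeddings with bounded radii, up to direct similarity, to the liquid weights, up to gauge equivalence.
\end{theorem}

\begin{proof}
A periodic embedding comes from a gauge with $|F|=|G|=1$, by Section~\ref{sec:circles}. Since $G(w)F(b)$ is periodic on the edges of the connected graph $\tilde\G$, the functions $F$ and $G$ have multipliers $\lambda_j$ and $\lambda_j^{-1}$, with $|\lambda_j|=1$. Thus $P(\lambda)=0$. If $\lambda$ is real, then $F$ and $\bar F$ are independent vectors in the kernel of $K(\lambda)$, so $\lambda$ is a singular point. In either case the weights are liquid.

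Conversely, let $\nu$ be liquid, and let $\lambda,\bar\lambda$ be the points of the spectral curve over the origin. Theorem~\ref{thm:torus} gives a gauge $(F,G)$ which, after conjugation if necessary, defines a circle center embedding $\phi$ with bounded radii. Its edge lengths are gauge equivalent to $\nu$, because $|F|$ and $|G|$ are periodic.

By the first paragraph, any other such embedding comes from a gauge for $\nu$ at $\lambda$ or $\bar\lambda$. We claim that this gauge is $(F,G)$ or $(\bar F,\bar G)$, up to scalars. For non-real $\lambda$ this holds because the kernels are lines. At a real node $P$ vanishes to order two, so the kernels have dimension at most two. By (A) the gauge is then $(xF+x'\bar F,\ yG+y'\bar G)$ for some constants $x,x',y,y'$. By (B) its map $\hat\phi$ has periods
\[
x\overline{y'}\,V_j+x'\overline{y}\,\overline{V_j}\qquad(j=1,2).
\]
Both vanish if the radii are bounded. Since $V_1,V_2$ are independent over $\R$, this forces $xy'=x'y=0$. Hence $x'=y'=0$ or $x=y=0$, as claimed. The gauge $(\bar F,\bar G)$ reverses orientation, so the embedding is directly similar to $\phi$.
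\end{proof}

\end{document}
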